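\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\title[A short proof of the continuity of martingale optimal transport]{A short proof of the continuity of martingale optimal transport in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
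Mattesini and Wiesel proved that martingale optimal transport on $\R^d$ is continuous in both marginals if the limiting target is non-degenerate and each pair of marginals has a martingale coupling uniformly comparable to the product coupling. For Lipschitz costs they obtained a H\"older rate under a higher moment bound. We give a short, self-contained proof of their theorem. Two explicit formulas turn any coupling into a martingale coupling with the same marginals, at a $W_1$-distance that is linear in its martingale bias. As a by-product, the rate improves to the optimal Lipschitz rate, and first moments suffice.
\end{abstract}

\maketitle

\section{Introduction}

Consider probability measures $\mu,\nu$ on $\R^d$ with finite first moments, and write $\Pi(\mu,\nu)$ for the set of their couplings. For $\pi(dx,dy)=\mu(dx)\,\pi_x(dy)$ in this set, the function
\[
b_\pi(x):=\int y\,\pi_x(dy)-x
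\]
is the \emph{martingale bias} of $\pi$. The couplings whose bias vanishes $\mu$-a.e.\ are the martingale couplings. They form a set $\Pi_M(\mu,\nu)$, which is nonempty exactly when the convex order $\mu\preceq_c\nu$ holds \cite{Str65}. Given a cost $c$, the value of martingale optimal transport is
\[
V(\mu,\nu):=\inf_{\pi\in\Pi_M(\mu,\nu)}\int c\,d\pi .
\]
This value depends continuously on the marginals on the real line \cite{BP22,Wie23}, but not when $d\geq2$ \cite{BJ22}. Mattesini and Wiesel \cite{MW26} recovered continuity, with a rate, under two assumptions. The purpose of this note is to prove their result by a shorter argument, which also sharpens it.

\subsection{Main result}
The two assumptions of \cite{MW26} are the following. Here $\kappa\in(0,1)$.

\begin{assumption}\label{ass:1}
Some $\bar\pi\in\Pi_M(\mu,\nu)$ satisfies
\begin{equation}\label{ass:A}\tag{$A_\kappa$}
\kappa\,\mu\otimes\nu\leq\bar\pi\leq\kappa^{-1}\mu\otimes\nu .
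\end{equation}
\end{assumption}

In terms of kernels, this reads $\kappa\nu\leq\bar\pi_x\leq\kappa^{-1}\nu$ for $\mu$-a.e.\ $x$.

\begin{assumption}\label{ass:2}
No hyperplane has full $\nu$-measure.
\end{assumption}

\begin{theorem}\label{thm:main}
Let $\mu_n\preceq_c\nu_n$ and $\mu\preceq_c\nu$ have finite first moments, and let
\[
\Delta_n:=W_1(\mu_n,\mu)+W_1(\nu_n,\nu)\to0 .
\]
Suppose that all pairs $(\mu_n,\nu_n)$ satisfy \eqref{ass:A} with the same $\kappa$, and that Assumption~\ref{ass:2} holds for $\nu$. Then there are $n_0\in\mathbb N$ and a constant $C_0$, the latter depending only on $\kappa$ and $\nu$, with the following properties.
\begin{enumerate}
\item\label{it:cont} $V(\mu_n,\nu_n)\to V(\mu,\nu)$ for every continuous cost with $|c(x,y)|\leq C(1+|x|+|y|)$.
\item\label{it:rate} For every cost that is $L$-Lipschitz with respect to $|x-x'|+|y-y'|$, and all $n\geq n_0$,
\[
\big|V(\mu_n,\nu_n)-V(\mu,\nu)\big|\leq L\Delta_n+C_0L\,\Delta_n .
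\]
\item\label{it:sets} For $n\geq n_0$, every element of either of the sets $\Pi_M(\mu_n,\nu_n)$ and $\Pi_M(\mu,\nu)$ lies within $W_1$-distance $(1+C_0)\Delta_n$ of an element of the other.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.4]{MW26}. Part~\ref{it:cont} is the first assertion of that theorem. Its second assertion is the bound $L\Delta_n+C\Delta_n^\gamma$ for large $n$, with $\gamma=(1-1/p)/2$ if the $\nu_n$ have uniformly bounded $p$-th moments, $p>1$, and with $\gamma=1/2$ if they have uniformly bounded supports. Both cases follow from~\ref{it:rate}, because $\Delta_n\leq\Delta_n^\gamma$ once $\Delta_n\leq1$.

The exponent in~\ref{it:rate} is optimal. Indeed, take $c(x,y)=x_1$ and translate both marginals of a pair satisfying the two assumptions by $e_1/n$. The assumptions are preserved, $\Delta_n=2/n$, and the value changes by $1/n$.

\subsection{Main steps in the proof of Theorem~\ref{thm:main}}
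As in \cite{MW26}, we move a martingale coupling onto the new marginals, which creates a bias of size at most $\Delta_n$ in $L^1$, and then repair it. The simplification lies in the repair, Proposition~\ref{prop:repair}, and comes from two choices.

First, we add to each kernel $\pi_x$ a tilted copy of $\bar\pi_x$ whose mass is \emph{proportional to the bias at $x$}. After normalization this cancels the bias at every point at once, be it large or small. The second marginal grows by a factor of at most $1+O(\|b_\pi\|_{L^1})$, and one mixture with $\bar\pi$ restores it. In \cite{MW26} the points are instead split according to whether $|b_\pi(x)|$ exceeds $\|b_\pi\|_{L^1}^{1/2}$, and the two regimes are treated separately. This is the source of the square root in their rate.

Second, the original and the repaired coupling have the same second marginal, and \eqref{ass:A} forces their first marginal to have bounded support. Their $W_1$-distance is therefore bounded by a multiple of their total variation distance, whatever the tails of $\nu$.

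The resulting estimate is linear and holds for all couplings. We thus need neither the penalized problem of \cite{MW26} and the optimization over its parameter, nor a smallness threshold for the bias, nor a modulus of uniform integrability.

\subsection{Related literature}
Several ingredients below are taken from earlier work, and we prove each of them in the form we need. The transfer to new marginals is the shadow of Eckstein and Nutz \cite{EN22}. The bound on its bias is \cite[Lemma~3.2]{MW26}, and an estimate of this kind goes back to Guo and Ob\l\'oj \cite{GO19}. Shifting barycenters by a bounded tilt of the target is a device from \cite{NW24,MW26}, and the matrix in Lemma~\ref{lem:tilt} is a variant of the spread matrix of Chen, Xu and Zhang \cite{CXZ26}. Our way of restoring the second marginal is that of Step~3 in the proof of \cite[Proposition~4.2]{MW26}. The compactness argument and the bound on the support of $\mu$ also appear in \cite[Section~2]{MW26}.

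Ercan \cite[Theorem~1.10]{Erc26} approximates martingale couplings in the adapted sense when $\nu$ is non-degenerate, $\mu$ is compactly supported, and the lower bound in \eqref{ass:A} holds for the limit pair alone. This yields part~\ref{it:cont} under weaker hypotheses than ours. That statement has no rate, and its proof passes through a finite partition of the initial states. Beiglb\"ock, Hasenbichler and Pammer \cite[Proposition~2.6]{BHP26} prove stability of stretched Brownian motion under strict irreducibility, also by restoring the martingale constraint of approximate couplings. For compactly supported marginals, Carlier, Malamut and Sylvestre \cite{CMS25} obtain bounded dual potentials, which may be viewed as a dual counterpart of a linear repair estimate. To our knowledge, the linear rate in Theorem~\ref{thm:main} has not been stated before.

\section{Preliminaries}

\subsection{Notation}
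We write $\mathcal P_1$ for the probability measures with finite first moment, and $\|\zeta\|_{TV}$ for the total mass of $|\zeta|$. The space $\R^d\times\R^d$ carries the metric $|x-x'|+|y-y'|$. We use three textbook facts about $W_1$ on $\mathcal P_1$, see \cite[Theorem~4.1, Remark~6.5 and Theorem~6.9]{Vil09}. Optimal couplings exist. The distance $W_1(\alpha,\alpha')$ is the supremum of $\int f\,d(\alpha-\alpha')$ over $1$-Lipschitz $f$. Convergence in $W_1$ amounts to weak convergence together with convergence of the first absolute moments, and it implies convergence of the integrals of all continuous functions of at most linear growth.

\subsection{Limits of martingale couplings}

\begin{lemma}\label{lem:limit}
Let $\mu_n\to\mu$ and $\nu_n\to\nu$ in $W_1$. Every sequence $\pi_n\in\Pi_M(\mu_n,\nu_n)$ has a subsequence converging in $W_1$ to an element of $\Pi_M(\mu,\nu)$. If all $(\mu_n,\nu_n)$ satisfy \eqref{ass:A}, then so does $(\mu,\nu)$.
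\end{lemma}

\begin{proof}
The marginals are tight, so a subsequence of $(\pi_n)$ converges weakly to some $\pi\in\Pi(\mu,\nu)$. The convergence holds in $W_1$, since $\int(|x|+|y|)\,d\pi_n$ depends only on the marginals. Hence the identities $\int g(x)(y-x)\,d\pi_n=0$, $g\in C_b(\R^d)$, pass to the limit, and $b_\pi=0$. For the last claim, apply this to the couplings $\bar\pi_n$ in \eqref{ass:A}. We have $\mu_n\otimes\nu_n\to\mu\otimes\nu$ weakly, and weak limits preserve inequalities between measures.
\end{proof}

\subsection{Bounded tilts}
We call a Borel map $\varphi:\R^d\to\R^d$ an \emph{$M$-tilt} of $\eta\in\mathcal P_1(\R^d)$ if
\begin{equation}\label{eq:tilt}
|\varphi|\leq M,\qquad\int\varphi\,d\eta=0,\qquad\int y\,\varphi(y)^\top\eta(dy)=I .
\end{equation}
For $v\in\R^d$, the signed measure $\langle v,\varphi\rangle\,\eta$ then has mass $0$ and first moment $v$, and it is at most $M|v|\,\eta$. Assumption~\ref{ass:2} enters only through the next lemma.

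\begin{lemma}\label{lem:tilt}
Let $\nu_n\to\nu$ in $W_1$, where $\nu$ satisfies Assumption~\ref{ass:2}. There is a constant $M$, depending only on $\nu$, such that $\nu$ and all but finitely many $\nu_n$ have an $M$-tilt.
\end{lemma}

\begin{proof}
Let $m$ be the mean of $\nu$ and $h(y):=(y-m)/(1+|y-m|)$. The matrix
\[
S(\eta):=\int y\,\Big(h(y)-\int h\,d\eta\Big)^{\!\top}\eta(dy)
\]
is $W_1$-continuous in $\eta$, because $h$ is bounded and continuous. By Assumption~\ref{ass:2},
\[
S(\nu)=\int\frac{(y-m)(y-m)^\top}{1+|y-m|}\,\nu(dy)
\]
is positive definite. So for $\eta=\nu$, and for $\eta=\nu_n$ with $n$ large, $S(\eta)$ is invertible and $\|S(\eta)^{-1}\|\leq2\|S(\nu)^{-1}\|$ in operator norm. Then $\varphi:=(S(\eta)^{-1})^\top(h-\int h\,d\eta)$ satisfies \eqref{eq:tilt} with $M:=4\|S(\nu)^{-1}\|$.
\end{proof}

\section{Shadows of martingale couplings}

\begin{lemma}\label{lem:shadow}
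Let $\mu,\nu,\mu',\nu'\in\mathcal P_1(\R^d)$ and $\Delta:=W_1(\mu,\mu')+W_1(\nu,\nu')$. For every $\pi\in\Pi_M(\mu,\nu)$ there is $\pi'\in\Pi(\mu',\nu')$ with $W_1(\pi,\pi')\leq\Delta$ and $\|b_{\pi'}\|_{L^1(\mu')}\leq\Delta$.
\end{lemma}

\begin{proof}
Let $K_1$ and $K_2$ be the kernels of $W_1$-optimal couplings from $\mu$ to $\mu'$ and from $\nu$ to $\nu'$. Let $(X,Y,X',Y')$ have law $\pi(dx,dy)K_1(x,dx')K_2(y,dy')$, and let $\pi'$ be the law of $(X',Y')$. Then $W_1(\pi,\pi')\leq\E|X-X'|+\E|Y-Y'|=\Delta$. Given $X$, the variables $X'$ and $Y$ are independent, so $\E[Y-X\mid X,X']=0$. Therefore
\[
b_{\pi'}(X')=\E[Y'-X'\mid X']=\E\big[(Y'-Y)+(X-X')\,\big|\,X'\big],
\]
and Jensen's inequality gives $\E|b_{\pi'}(X')|\leq\Delta$.
\end{proof}

\section{The repair map}

\begin{proposition}\label{prop:repair}
Let $\mu,\nu\in\mathcal P_1(\R^d)$ satisfy \eqref{ass:A}, and let $\nu$ have an $M$-tilt $\varphi$. For every $\pi\in\Pi(\mu,\nu)$ there is $\tilde\pi\in\Pi_M(\mu,\nu)$ with
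\[
W_1(\tilde\pi,\pi)\leq\frac{4M}{\kappa^4}\Big(\int|y|\,d\nu\Big)\,\|b_\pi\|_{L^1(\mu)} .
\]
\end{proposition}

\begin{proof}
Statements about kernels are understood for $\mu$-a.e.\ $x$. Write $b:=b_\pi$. Since $\bar\pi$ is a martingale coupling, $\mu$ and $\nu$ have the same mean, and so $\int b\,d\mu=0$. Put
\[
t(x):=\frac M\kappa\,|b(x)|,\qquad\varepsilon:=\frac1{\kappa^2}\int t\,d\mu=\frac M{\kappa^3}\,\|b\|_{L^1(\mu)} .
\]

{\sc Step 1.} (Cancelling the bias). The measure $\sigma_x:=t(x)\,\bar\pi_x-\langle b(x),\varphi\rangle\,\nu$ is nonnegative, because $t(x)\,\bar\pi_x\geq M|b(x)|\,\nu$. It has mass $t(x)$ and first moment $t(x)x-b(x)$. As $\pi_x$ has mean $x+b(x)$,
\begin{equation}\label{eq:rho}
\rho_x:=\frac{\pi_x+\sigma_x}{1+t(x)}
\end{equation}
is a probability measure with mean $x$. Let $\hat\nu:=\int\rho_x\,\mu(dx)$. Using $\rho_x\leq\pi_x+\sigma_x$, then $\int b\,d\mu=0$, and then $\bar\pi_x\leq\kappa^{-1}\nu$, we find
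\begin{equation}\label{eq:excess}
\hat\nu\leq\nu+\int\sigma_x\,\mu(dx)=\nu+\int t(x)\,\bar\pi_x\,\mu(dx)\leq(1+\kappa\varepsilon)\,\nu .
\end{equation}
In particular $\hat\nu\in\mathcal P_1(\R^d)$. Its mean is that of $\mu$, hence that of $\nu$.

{\sc Step 2.} (Correcting the target). Define $\tilde\pi(dx,dy):=\mu(dx)\,\tilde\pi_x(dy)$ by
\begin{equation}\label{eq:repair}
\tilde\pi_x:=\frac{\rho_x+(\varepsilon\,\bar\pi_x+\nu-\hat\nu)}{1+\varepsilon}.
\end{equation}
The term in parentheses is nonnegative, by \eqref{eq:excess} and $\bar\pi_x\geq\kappa\nu$. Since $\nu-\hat\nu$ has mass $0$ and first moment $0$, the kernel $\tilde\pi_x$ is a probability measure with mean $x$. Integrating \eqref{eq:repair} against $\mu$ gives $(\hat\nu+\varepsilon\nu+\nu-\hat\nu)/(1+\varepsilon)=\nu$. Thus $\tilde\pi\in\Pi_M(\mu,\nu)$.

{\sc Step 3.} (Distance). Dropping the nonnegative terms added in \eqref{eq:rho} and \eqref{eq:repair}, we get
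\[
\tilde\pi_x\geq\frac{\pi_x}{(1+\varepsilon)(1+t(x))}\geq\big(1-\varepsilon-t(x)\big)\,\pi_x .
\]
So the positive part of $\pi-\tilde\pi$ has mass at most $\varepsilon+\int t\,d\mu\leq2\varepsilon$, and $\|\tilde\pi-\pi\|_{TV}\leq4\varepsilon$. Moreover, $|x|\leq\int|y|\,\bar\pi_x(dy)\leq r:=\kappa^{-1}\int|y|\,d\nu$ for $\mu$-a.e.\ $x$. Let $f$ be $1$-Lipschitz. Since $\tilde\pi$ and $\pi$ have the same second marginal,
\[
\int f\,d(\tilde\pi-\pi)=\int\big(f(x,y)-f(0,y)\big)\,d(\tilde\pi-\pi)\leq r\,\|\tilde\pi-\pi\|_{TV}\leq4r\varepsilon .
\]
Taking the supremum over $f$ gives $W_1(\tilde\pi,\pi)\leq4r\varepsilon$, which is the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Take $M$ from Lemma~\ref{lem:tilt}, and choose $n_0$ so that, for $n\geq n_0$, the measure $\nu_n$ has an $M$-tilt and $\Delta_n\leq1$. Then $\int|y|\,d\nu_n\leq1+\int|y|\,d\nu$. Set
\[
C_0:=\frac{4M}{\kappa^4}\Big(1+\int|y|\,d\nu\Big).
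\]
By Lemma~\ref{lem:limit}, the limit pair satisfies \eqref{ass:A}. Hence Proposition~\ref{prop:repair} applies to $(\mu,\nu)$ and to every $(\mu_n,\nu_n)$ with $n\geq n_0$, each time with a constant of at most $C_0$.

{\sc Proof of }\ref{it:sets}. Start from a martingale coupling of one of the two pairs. Lemma~\ref{lem:shadow} gives a coupling of the other pair, at distance at most $\Delta_n$ and with bias at most $\Delta_n$ in $L^1$. Proposition~\ref{prop:repair} turns it into a martingale coupling, at a further distance of at most $C_0\Delta_n$.

{\sc Proof of }\ref{it:rate}. This follows from~\ref{it:sets}, since $|\int c\,d\pi-\int c\,d\pi'|\leq L\,W_1(\pi,\pi')$.

{\sc Proof of }\ref{it:cont}. By the growth bound, all values are finite and $\pi\mapsto\int c\,d\pi$ is $W_1$-continuous. By~\ref{it:sets}, every $\pi\in\Pi_M(\mu,\nu)$ is a $W_1$-limit of couplings in $\Pi_M(\mu_n,\nu_n)$, so $\limsup_nV(\mu_n,\nu_n)\leq V(\mu,\nu)$. Conversely, choose $\pi_n\in\Pi_M(\mu_n,\nu_n)$ optimal up to $1/n$, and pass to a subsequence along which the values tend to their lower limit. By Lemma~\ref{lem:limit}, a further subsequence converges in $W_1$ to some $\pi\in\Pi_M(\mu,\nu)$. Hence $\liminf_nV(\mu_n,\nu_n)=\int c\,d\pi\geq V(\mu,\nu)$.\qed

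\begin{remark}[Exact penalization]
For an $L$-Lipschitz cost and $R\geq C_0L$, Proposition~\ref{prop:repair} also gives
\[
V(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\Big\{\int c\,d\pi+R\,\|b_\pi\|_{L^1(\mu)}\Big\},
\]
and likewise for $(\mu_n,\nu_n)$ with $n\geq n_0$. The penalization error estimated in \cite[Corollary~4.3]{MW26} is therefore zero for such costs once $R$ is large.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP22}
J.~Backhoff-Veraguas and G.~Pammer.
Stability of martingale optimal transport and weak optimal transport.
\emph{Ann. Appl. Probab.}, 32, 2022.

\bibitem{BHP26}
M.~Beiglb\"ock, M.~Hasenbichler, and G.~Pammer.
Bass martingales need not stretch.
arXiv:2611.06758, 2026.

\bibitem{BJ22}
M.~Br\"uckerhoff and N.~Juillet.
Instability of martingale optimal transport in dimension $d\geq2$.
\emph{Electron. Commun. Probab.}, 27, 2022.

\bibitem{CMS25}
G.~Carlier, H.~Malamut, and M.~Sylvestre.
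Weak optimal transport with moment constraints: constraint qualification, dual attainment and entropic regularization.
arXiv:2511.16211, 2025.

\bibitem{CXZ26}
H.~Chen, R.~Xu, and X.~Zhang.
Entropic martingale optimal transport with Wasserstein relaxed marginal constraints.
arXiv:2611.08743, 2026.

\bibitem{EN22}
S.~Eckstein and M.~Nutz.
Quantitative stability of regularized optimal transport and convergence of Sinkhorn's algorithm.
\emph{SIAM J. Math. Anal.}, 54, 2022.

\bibitem{Erc26}
E.~Ercan.
Vector balancing in convex order.
arXiv:2609.38228, 2026.

\bibitem{GO19}
G.~Guo and J.~Ob\l\'oj.
Computational methods for martingale optimal transport problems.
\emph{Ann. Appl. Probab.}, 29, 2019.

\bibitem{MW26}
F.~Mattesini and J.~Wiesel.
On the continuity of martingale optimal transport in higher dimensions.
arXiv:2611.16429, 2026.

\bibitem{NW24}
M.~Nutz and J.~Wiesel.
On the martingale Schr\"odinger bridge between two distributions.
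Preprint, 2024.

\bibitem{Str65}
V.~Strassen.
The existence of probability measures with given marginals.
\emph{Ann. Math. Statist.}, 36, 1965.

\bibitem{Vil09}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\bibitem{Wie23}
J.~Wiesel.
Continuity of the martingale optimal transport problem on the real line.
\emph{Ann. Appl. Probab.}, 33, 2023.

\end{thebibliography}

\end{document}
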